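\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\phi}{\varphi}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GLt}{\mathrm{GL}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fin}{\mathcal{O}}
\newcommand{\gap}{\mathcal{S}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\rev}{^{\mathsf{r}}}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\pam}{\mathsf{PA}^-}
\newcommand{\iop}{\mathsf{IOpen}}
\newcommand{\noi}{\mathsf{NOI}}
\newcommand{\chl}{\mathsf{CHL}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
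\newcommand{\sub}[2]{#1{\downarrow}#2}

\title{The Provability Logic of Open Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an arithmetical completeness theorem for Cyclic Henkin Logic $\chl$. Let Hilbert-style proofs be coded in Markov's way, as $2\times2$ matrices. Under mild conventions on the arithmetisation of formulas, $\chl$ is exactly the provability logic of $\pam$, of $\iop$, and of every decidably axiomatised theory between $\pam$ and normal open induction. In the ordinary modal language the logic is $\mathsf K$. In the language with the transitive closure modality it is $\mathsf{WfL}$, as Visser conjectured for $\pam$.

The theorem rests on a result about models: every deductively closed extension of a theory is the set of its theorems according to some model of open induction. We also give a direct proof of Kripke completeness on the cyclic syntax.
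\end{abstract}

\maketitle

\section{Introduction}

Solovay \cite{solo} showed that L\"ob's Logic $\mathsf{GL}$ is the provability logic of Peano Arithmetic. His proof works down to Elementary Arithmetic \cite{djjm}. For bounded arithmetic, where the L\"ob conditions still hold, there are only partial results \cite{bv}. For the algebraic fragments, such as $\pam$ and $\iop$, the third L\"ob condition is itself in doubt. So, which logic should take the place of $\mathsf{GL}$?

Visser's Cyclic Henkin Logic $\chl$ \cite{chl} is a candidate. It consists of $\mathsf K$, L\"ob's Rule and all modalised fixed points, the latter obtained by allowing cycles in formulas. Visser proved it sound for every predicate that satisfies the first two L\"ob conditions and L\"ob's Rule. His paper has no arithmetical completeness theorem for $\chl$, and Kripke completeness is only announced there. He later observed that $\pam$ supplies such a predicate if proofs are coded suitably, and conjectured that the fragment $\mathsf{WfL}$ of $\chl$ is then precisely its provability logic \cite[Appendix~B]{bs26}.

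We prove this for Hilbert-style proofs in Markov's coding, and we prove it for the whole of $\chl$ and for stronger theories. Let $\noi$ be normal open induction: $\iop$ plus the axioms saying that the ring of the model is integrally closed. Under the conventions of Subsection~\ref{pred}, we have the following results.
\begin{itemize}
\item If $\pam\subseteq U\subseteq\noi$, then a cyclic modal formula is provable in $\chl$ iff all its arithmetical interpretations are provable in $U$ (Theorem~\ref{main}).
\item For every deductively closed extension $\Gamma$ of a theory $V$, there is a model of $\noi$ in which the sentences with a $V$-proof are exactly those of $\Gamma$ (Theorem~\ref{prescribed}).
\end{itemize}
The second result takes over the role of Solovay's construction. The axioms of our theories are presented in the ordinary way. This distinguishes the first result from Kurahashi's completeness theorem for $\mathsf K$ \cite{kura}, which uses a specially constructed $\Sigma_2$ numeration.

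Our starting point is an idea of Bezboruah and Shepherdson \cite{bs76}, transferred to Markov coding in \cite{bs26}. In a model of $\pam$, a proof may consist of an $\omega$-sequence of axioms, a gap, and an $\omega^\ast$-sequence of copies of $\bot$. Each copy is justified by earlier lines, since there is no first one. Thus, a gap can add theorems. The difficulty is to keep all other sentences unprovable, although ring operations and integer parts create many new matrices.

We view a matrix as a path in a tree of lattices, and we protect one gap by an invariant: no form of positive degree over the ring is bounded at points of the gap. The invariant survives Wilkie's method \cite{wilkie} of adjoining integer parts. It also survives an extension that spoils an unwanted proof by exposing a line that is not a formula. The proofs that escape turn out to be assembled from finitely many pieces of the protected one.

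Our results concern Markov coding and depend on the stated conventions. They do not settle the problem for bounded arithmetic.

\subsection{Plan of the Paper}
Section~\ref{proofs} introduces the provability predicate and verifies soundness. The algebra is developed in Section~\ref{lattices}. In Section~\ref{model}, we build the model and classify its proofs. Section~\ref{completeness} contains the completeness theorems.

\subsection{Prerequisites}
We use the cyclic syntax and the notations of \cite{chl}. From weak arithmetic we need Pudl\'ak's work on cuts \cite{pudlak} and Shepherdson's theorem \cite{shep}: the non-negative part of a discretely ordered ring satisfies $\iop$ iff every element of its real closure has an integer part in the ring. The algebra uses unique factorisation, the tree of $\SL$, and highest weight vectors for $\SL$.

\section{Proofs as Matrices}\label{proofs}

Subsection~\ref{strings} recalls Markov coding, following \cite{cont,bs26}. In Subsection~\ref{pred}, we fix the provability predicate.

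\subsection{Strings}\label{strings}
The models of $\pam$ are the non-negative parts of discretely ordered commutative rings $R$. A \emph{string} over $R$ is a matrix in $\SL(R)$ with non-negative entries. A matrix is \emph{standard} if its entries are in $\Z$. The standard strings form the free monoid on the letters
\[\ta:=\mat1101,\qquad \tb:=\mat1011.\]
We write $\ta^n:=\mat1n01$ for all $n\in R$. Prefixes, suffixes and factors are defined by factorisation into strings. A string \emph{contains} its factors. The entries of a factor are bounded by those of the whole string.

The \emph{reversal} of $\alpha=\mat abcd$ is $\alpha\rev:=\mat dbca=J\alpha^{-1}J$, where $J:=\mathrm{diag}(1,-1)$. Reversal is an anti-automorphism that fixes $\tb$ and each $\ta^n$. We use the following facts and their reversals.
\begin{enumerate}[{\sf s}1.]
\item Every string other than the identity begins with exactly one letter.
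\item Any two prefixes of a string are comparable: one is a prefix of the other.
\item If $R$ has Euclidean division, every string is $\ta^n\beta$, where $\beta$ is a string that does not begin with $\ta$.
\end{enumerate}
The first fact follows from the determinant equation. The second is the Editors Property, proved in \cite{cont}. For the third, take $n=\lfloor b/d\rfloor$.

A \emph{container string} is the identity or a string beginning with $\tb$. Let $[n]:=\tb\ta^n$ for $n\geq0$. An \emph{occurrence} of $n$ in a container string $\pi$ is a factorisation $\pi=\alpha[n]\beta$ with $\alpha,\beta$ container strings. The occurrences in $\alpha$ count as \emph{earlier}.

\begin{lemma}\label{concat}
The occurrences in a product $\sigma\sigma'$ of container strings are those in $\sigma$ followed by those in $\sigma'$.
\end{lemma}

\begin{proof}
Consider an occurrence $\sigma\sigma'=\alpha[n]\beta$. If $\sigma$ is a prefix of $\alpha$, it belongs to $\sigma'$. If $\alpha[n]$ is a prefix of $\sigma$, it belongs to $\sigma$. Otherwise, by {\sf s}2, some non-identity prefix $\nu$ of $\sigma'$ is a suffix of $\ta^n$. But $\nu$ begins with $\tb$, while the lower left entry of $\ta^n$ is $0$.
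\end{proof}

In particular, the occurrences in a container string are linearly ordered.

\subsection{The Provability Predicate}\label{pred}
Fix a usual Hilbert system, with modus ponens and possibly generalisation as rules, and a usual efficient G\"odel numbering. We identify formulas with their numbers. Let $V$ be a theory with a decidable set of axioms, and let $\mathsf{ax}(y)$ and $\mathsf{rule}(u,v,y)$ be arithmetical formulas.

A \emph{proof} is a container string in which every occurring $y$ satisfies $\mathsf{ax}(y)$, or satisfies $\mathsf{rule}(u,v,y)$ for some $u,v$ that occur earlier. The occurring numbers are its \emph{lines}. The sentence $\Box A$ says that some proof ends in $[A]$. Throughout, we adopt the following conventions.
\begin{enumerate}[{\sf c}1.]
\item In $\pam$, the formula $\mathsf{ax}$ binumerates the set of logical axioms and axioms of $V$, and $\mathsf{rule}$ binumerates the relation of following by one rule application.
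\item For some prime $p$, the theory $\iop$ proves that every $y$ with $\mathsf{ax}(y)$ or $\exists u,v\,\mathsf{rule}(u,v,y)$ is below a power of $p$. Here a \emph{power of $p$} is a positive number whose divisors other than $1$ are all divisible by $p$.
\item There is a cut $\mathcal J$ of $\pam$, interpreting $\mathsf S^1_2$, on which the usual definitions of logical axiom and of rule application provably imply $\mathsf{ax}$ and $\mathsf{rule}$.
\item The number $0$ is not a formula, and the theorems of pure logic are not all congruent modulo any one prime.
\end{enumerate}

\begin{remark}
We obtain {\sf c}1--{\sf c}3 by relativising the usual formulas to $\mathcal J$. Relativisation is not required: {\sf c}2 can be secured by adding a true conjunct, and in Smullyan's coding of formulas such powers are needed anyway to define concatenation.

We cannot simply omit {\sf c}2. Take $V=\pam$, count every number outside $\mathcal J$ as an axiom, and let everything follow from such a number. Then each model either satisfies $\mathsf S^1_2$ or contains proofs of all sentences, so the third L\"ob condition becomes provable.

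Convention {\sf c}4 holds, for example, for the length-first numbering over an alphabet of $k$ letters in which $0,1$ are adjacent and so are $\wedge,\vee$. The theorems $0{=}0$ and $1{=}1$ differ by $k^2+1$, while $(0{=}0\wedge0{=}0)$ and $(0{=}0\vee0{=}0)$ differ by $k^4$.
\end{remark}

Soundness is due to Visser \cite[Appendix~B]{bs26}. We include the argument for our conventions.

\begin{theorem}\label{sound}
Suppose $V$ extends $\pam$. Then $\Box$ satisfies, over $V$, necessitation, distribution and L\"ob's Rule.
\end{theorem}

\begin{proof}
A standard string has only standard factors, so {\sf c}1 gives necessitation. If $\pi$ and $\pi'$ are proofs of $A\to B$ and of $A$, then $\pi\pi'[B]$ is a proof by Lemma~\ref{concat}.

Suppose $V\vdash\Box A\to A$. Choose a finite set $V_0$ of axioms of $V$ that proves $\pam$ and this implication. Let $\boxdot$ be ordinary provability from $V_0$, relativised to $\mathcal J$. In $\mathsf S^1_2$ we can turn a proof $y_1,\dots,y_k$ into the product $[y_1]\cdots[y_k]$ and verify that its occurrences are the $y_i$, in this order. All factors of the product are in $\mathcal J$, since $\mathcal J$ is an initial segment. So, by {\sf c}1 and {\sf c}3, we have $\pam\vdash\boxdot A\to\Box A$. Hence $V_0\vdash\boxdot A\to A$. L\"ob's theorem for provability on a cut \cite{pudlak} yields $V_0\vdash A$.
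\end{proof}

By \cite[Section~6]{chl}, it follows that every assignment $f$ of sentences to the propositional variables extends to a map $\phi\mapsto\phi^f$ on cyclic formulas that commutes, provably in $V$, with the connectives and with $\Box$. This map is unique modulo provable equivalence, and it sends theorems of $\chl$ to theorems of $V$.

\section{Lattices and Forms}\label{lattices}

We recall the tree in Subsection~\ref{tree} and introduce our invariant in Subsection~\ref{indep}. Subsection~\ref{extend} provides two ring extensions that preserve it.

\subsection{The Tree}\label{tree}
Let $K$ be an ultrapower of $\RR$ by a non-principal ultrafilter on $\omega$, and let $\fin$ be its ring of finite elements. We write $\nm x$ for the class of $x$ in $\Lambda:=K^\times/\fin^\times$, and put $\nm0:=0$. The multiplicative group $\Lambda$ is divisible, and is ordered so that $\nm x\leq1$ iff $x\in\fin$. By saturation, if $S<T$ are non-empty countable subsets of $\Lambda$, some element lies strictly between them. The norm of a matrix or polynomial is the maximum of the norms of its coefficients.

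Put $o:=\fin^2$. A \emph{lattice} is a set $Qo$ with $Q\in\SL(K)$. With distance $\nm{Q^{-1}Q'}$ between $Qo$ and $Q'o$, the lattices form a $\Lambda$-tree \cite{ms}. Matrices whose determinant has norm $1$ act on it by isometries. Let $\Delta_s:=\mathrm{diag}(s,s^{-1})$. The \emph{slope} of a vector $(x,y)$ is $x/y$. We use two standard facts.
\begin{enumerate}[{\sf t}1.]
\item Each $\pi\in\SL(K)$ is $G\Delta_tH$, with $G,H\in\SL(\fin)$ and $\nm t=\nm\pi$. The segment $[o,\pi o]$ consists of the $G\Delta_so$ with $1\leq\nm s\leq\nm t$. Equivalently, it consists of the $Qo$ with $\nm Q\,\nm{Q^{-1}\pi}=\nm\pi$. Two segments meet in a segment, if at all.
\item If $\nm\pi>1$, the \emph{direction} $\dir(\pi)\in\RR\cup\{\infty\}$ is the slope of the standard part of the first column of $G$. It depends only on $\pi o$. Two non-degenerate segments starting at $o$ share more than $o$ iff they have the same direction.
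\end{enumerate}
Matrices act on slopes and directions by fractional linear maps.

\begin{lemma}\label{compact}
If countably many subsegments cover a segment, then finitely many of them do.
\end{lemma}

\begin{proof}
Identify the segment with an interval $[1,\tau]$ of $\Lambda$. Let $S$ be the set of those endpoints $\lambda$ of covering intervals for which $[1,\lambda]$ has a finite subcover. Let $T$ consist of the other endpoints. If $\tau\in T$, choose $\lambda$ with $S<\lambda<T$. A covering interval containing $\lambda$ starts in $S$ and ends in $T$, which is impossible.
\end{proof}

Let $R\subseteq K$ be a discretely ordered ring and let $\pi\in\SL(R)$ be non-standard. Its columns have length at least $1$, one of them is infinite, and the determinant is $1$. So the lines they span make an infinitesimal angle. Hence:
\begin{enumerate}[{\sf t}1.]\setcounter{enumi}{2}
\item Both columns of $\pi$ have slope infinitely close to $\dir(\pi)$ on the projective line.
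\end{enumerate}

Positive irrationals $\zeta$ correspond to infinite words in which both letters occur infinitely often: $\zeta$ lies in $w(0,\infty)$ for each finite prefix $w$ of its word. We call this word the \emph{expansion} of $\zeta$. It begins with $\tb$ iff $\zeta<1$, and with $\tb\tb$ iff $\zeta<1/2$. By {\sf s}1, the standard prefixes of a non-standard string $\pi$ form an infinite word. This word is the expansion of $\dir(\pi)$, unless it is eventually constant. In that case $\dir(\pi)\in\Q\cup\{\infty\}$.

\subsection{Independence}\label{indep}
A \emph{form} is a polynomial in vector variables $x_1,\dots,x_r$, each with two coordinates, that is homogeneous in each $x_i$. Its norm on the lattices $Q_1o,\dots,Q_ro$ is $\nm{T(Q_1x_1,\dots,Q_rx_r)}$. By Gauss's lemma, this norm is multiplicative. The form is \emph{bounded} if its norm is at most $1$. Equivalently, its values on the product of the lattices are finite. We note that $\det(v,x)$ is bounded on $L$ iff $v\in L$.

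A $\Q$-subalgebra $D$ of $K$ is \emph{discrete} if $D\cap\fin=\Q$. Its non-zero elements then have norm at least $1$, and its units are rational. So $\GLt(D)$ acts on the tree. Lattices in the same orbit are \emph{conjugate}.

A set $\mathcal P$ of lattices is \emph{independent over $D$} if no non-zero form over $D$ of positive total degree is bounded on pairwise distinct members of $\mathcal P$. A lattice $L$ is \emph{free} if $\{L\}$ is independent. Freeness is invariant under conjugation. A lattice that contains a non-zero vector of $D^2$ is not free.

The next lemma is in the spirit of Goursat's lemma.

\begin{lemma}\label{goursat}
Let $D$ be a discrete unique factorisation domain. Then $\mathcal P$ is independent iff its members are free and pairwise non-conjugate.
\end{lemma}

\begin{proof}
If $gL_1=L_2$, then $\det(gx_1,x_2)$ is bounded on $L_1,L_2$. This gives the implication from left to right.

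Conversely, suppose $T$ violates independence on $L_1,\dots,L_r$, with $r$ minimal. By freeness, $r\geq2$. Non-zero constants have norm at least $1$, so some irreducible factor of positive degree is bounded. We may therefore assume that $T$ is irreducible. By minimality, it involves every variable.

Suppose $T$ has degree at least $2$ in some variable. Its discriminant in that variable is a non-zero form of positive degree in the others. The discriminant is $\SL$-invariant, so it is bounded. This contradicts minimality.

Thus $T$ is linear in each variable. Write $T=\det(gx_1,x_2)$, with $g$ a matrix over $D[x_3,\dots,x_r]$. We have $\det g\neq0$, since otherwise $T$ would factor. By invariance again, $\det g$ is bounded on $L_3,\dots,L_r$. If $r\geq3$, this contradicts minimality. If $r=2$, then $\det g\in\Q^\times$ and $gL_1\subseteq L_2$. An inclusion of lattices is an equality, so $L_1$ and $L_2$ are conjugate.
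\end{proof}

\subsection{Generic Extensions}\label{extend}
Fix $G\in\SL(\RR)$ and a set $\mathcal P$ of lattices of the form $G\Delta_so$. Let $K_0$ be a countable subfield of $K$ containing the entries of $G$, and let $k_0\subseteq\RR$ be its residue field. A real $\varepsilon$ is \emph{generic} over $K_0$ if it is transcendental over $k_0$. A matrix $E\in\SL(\RR)$ is \emph{generic} if its entries $e_{11},e_{12},e_{21}$ are algebraically independent over $k_0$. Generic matrices are dense.

If reals $e_j$ are linearly independent over $k_0$ and $c_j\in K_0$, then $\nm{\sum c_je_j}=\max\nm{c_j}$. Apply this to the values at $E$ of a basis of the coordinate ring $\Q[\SL]$. We find that, for non-zero $f\in K_0[\SL]$, we have $f(E)\neq0$ and $\nm{f(E')}\leq\nm{f(E)}$ for all $E'\in\SL(\fin)$. Boundedness of a form $T$ on given members of $\mathcal P$ amounts to upper bounds on the norms of the coefficients of $T(Gx_1,\dots,Gx_r)$. Hence:
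\begin{itemize}
\item[$(\ast)$] If a form with coefficients in $K_0[\SL]$ is bounded on given members of $\mathcal P$ when evaluated at a generic $E$, then it is so at every $E'\in\SL(\fin)$. The same holds for coefficients in $K_0[Z]$, a generic $\varepsilon$, and every $e\in\fin$.
\end{itemize}

In the next two lemmas, $D\subseteq K_0$ is a discrete algebra. The first adapts Wilkie's extension step \cite{wilkie}.

\begin{lemma}\label{intpart}
Suppose $\mathcal P$ is independent over $D$ and $y\in K_0\setminus(D+\fin)$. Let $z:=y+\varepsilon$, with $\varepsilon$ generic. Then $D[z]$ is a discrete polynomial ring over $D$, and $\mathcal P$ is independent over it.
\end{lemma}

\begin{proof}
Clearly, $z$ is transcendental over $D$. Suppose $T(z)=\sum_{j\leq n}T_jz^j$ is bounded on distinct members of $\mathcal P$, where the $T_j$ are forms over $D$ and $T_n\neq0$. We allow forms of degree $0$, that is, constants. By $(\ast)$, each $T(y+e)$ with $e\in\fin$ is bounded. By interpolation, so are its coefficients as a polynomial in $e$.

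The leading coefficient is $T_n$. So the forms have degree $0$ and $T_n\in\Q^\times$. If $n\geq1$, the next coefficient $nT_ny+T_{n-1}$ is finite, whence $y\in D+\fin$. Therefore $n=0$ and $T\in\Q$.
\end{proof}

\begin{lemma}\label{frame}
Suppose $L=Q_0o\notin\mathcal P$, with $Q_0\in\SL(K_0)$, and suppose $\mathcal P\cup\{L\}$ is independent over $D$. Let $Q:=Q_0E$, with $E$ generic. Then the algebra $D[Q]$ generated by the entries of $Q$ is isomorphic to $D\otimes\Q[\SL]$. It is discrete, and $\mathcal P$ is independent over it.
\end{lemma}

\begin{proof}
The isomorphism is immediate from genericity. Fix distinct $L_1,\dots,L_r$ in $\mathcal P$ and degrees for $x_1,\dots,x_r$. We allow $r=0$. Let $W$ be the $\Q$-vector space of those forms $T$ of these degrees, with coefficients in $D[\SL]$, for which $T(Q)$ is bounded. By $(\ast)$, we have $T\in W$ iff $T(Q_0E')$ is bounded for all $E'\in\SL(\fin)$. So $W$ is stable under right translation by $\SL(\Q)$. The translates of each element span a finite-dimensional rational representation.

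Suppose the action on $W$ is non-trivial. Then $W$ contains a highest weight vector of some weight $m>0$. Such a vector is invariant under the upper unipotent group. So it is a non-zero form $T'(x_1,\dots,x_r,q)$ over $D$, of degree $m$ in the first column $q$ of the matrix. Every member of $L$ is a finite multiple of the first column of some $Q_0E'$. Hence $T'$ is bounded on $L_1,\dots,L_r,L$, contradicting independence.

Thus, all members of $W$ have their coefficients in $D$. In degree $0$ this gives discreteness. In positive degree it gives independence.
\end{proof}

\section{A Model with One Gap}\label{model}

Fix a deductively closed set of sentences $\Gamma\supseteq V$, possibly inconsistent. Let $\Gamma^+$ be the set of formulas derivable from $\Gamma$. In Subsection~\ref{sides}, we choose the two sides of the gap. We construct the ring in Subsection~\ref{ring}, classify its strings in Subsection~\ref{classify}, and read off its theorems in Subsection~\ref{theorems}.

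\subsection{The Sides of the Gap}\label{sides}
Rational matrices transform expansions (compare \cite{raney}), and the model will contain transformed copies of our gap. We arrange that these copies display $\tb\tb$, and hence the illegal line $0$.

Call a positive irrational $\zeta$ \emph{rigid} if, for each $h\in\GLt(\Q)\setminus\Q^\times\SL(\Z)$, the number $h\zeta$ is negative or has $\tb\tb$ in its expansion. By {\sf c}4, there is a finite set $\Theta$ of logical theorems whose differences have greatest common divisor $1$.

\begin{lemma}\label{twist}
Let $h\in\GLt(\Q)\setminus\Q^\times\SL(\Z)$ and let $w$ be a standard string. There is a product $u$ of strings $[n]$, each $n$ being in $\Theta$ or a logical axiom, with the following property. For all irrational $\zeta\in(0,1)$, the number $hwu\zeta$ is negative or has $\tb\tb$ in its expansion.
\end{lemma}

\begin{proof}
Let $s\in\SL(\Z)$. For all large $k$, the two columns of $s\ta^k$ lie in one closed quadrant. So either $\pm s\ta^k$ is a string, or $s\ta^k$ sends positive slopes to negative ones. The same holds for $s\tb^k$. It therefore suffices to write $hwu\zeta$ as $s\ta^k\zeta'$ or $s\tb^k\zeta'$, with $k$ large and $0<\zeta'<1/2$. Scale $h$ to a primitive integer matrix. Its determinant $N$ is not $1$.

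Suppose $N<0$. We can write $hw\tb=s\mat0abc$ with $s\in\SL(\Z)$ and $a,b>0$. Fix a large $k$. If $n$ is a sufficiently large axiom, then $a/(b(n+\zeta)+c)$ lies in $(0,1/(k+2))=\tb^k(0,1/2)$. We take $u:=[n]$.

Suppose $N\geq2$. Write $hw=s_1Ps_2$, with $P:=\mathrm{diag}(1,N)$ and $s_i\in\SL(\Z)$. Choose $c$ such that infinitely many axioms have the form $c+kN$. We have $[\theta]^{-1}[\theta']=\ta^{\theta'-\theta}$. So the group generated by the $[\theta]$ with $\theta\in\Theta$ contains $\ta$, and hence $\tb$. Thus these strings generate the finite group $\SL(\Z/N)$, also as a monoid. Choose a product $u_0$ of them with $s_2u_0[c]\equiv\mathrm{id}\pmod N$. Then $hwu_0[c]=sP$ for some $s\in\SL(\Z)$. For an axiom $n=c+kN$, we find
\[hwu_0[n]=sP\ta^{kN}=s\ta^kP.\]
Since $P\zeta=\zeta/N<1/2$, we can take $u:=u_0[n]$ with $k$ large.
\end{proof}

We now choose two sequences of formulas.
\begin{itemize}
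\item The sequence $m_1,m_2,\dots$ is an infinite proof in pure logic. Let $\xi$ have expansion $[m_1][m_2]\cdots$.
\item The sequence $n_1,n_2,\dots$ lists $\Gamma^+$, each member infinitely often. Let $\eta$ have expansion $\ta^{n_1}\tb\ta^{n_2}\tb\cdots$. So $\tb\eta$ has expansion $[n_1][n_2]\cdots$.
\end{itemize}
We start the first sequence with proofs of the members of $\Theta$, so that these may be repeated later. In both sequences, we apply Lemma~\ref{twist} to each $h$ in turn. This makes $\xi$ and $\tb\eta$ rigid, and hence also $\eta$. Between the applications we insert the required members of $\Gamma^+$ in the second sequence, and freely chosen axioms in both. This leaves continuum many possibilities. So we may assume that $\xi$ and $\eta$ are algebraically independent.

\subsection{The Ring}\label{ring}
Let $t\in K$ be positive and infinite, and let $G:=\mat\xi{-1}10$. Let $\gap$ be the segment $[o,G\Delta_to]$, and let $\gap^\circ$ be $\gap$ without its endpoints.

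The set $\gap\setminus\{o\}$ is independent over $\Q$, by Lemma~\ref{goursat}. Indeed, a non-zero rational binary form of degree $n$ does not vanish at $(\xi,1)$, so it has norm $\nm s^n$ on $G\Delta_so$. Moreover, $\GLt(\Q)$ preserves the distance from $o$.

Choose $E$ generic over $\Q(\xi,t)$, with $e_{11}>0$ and $e_{12}=\eta e_{11}$. We put
\[X:=G\Delta_tE,\qquad D_0:=\Q[X].\]
The entries of $X$ are positive. We have $\gap=[o,Xo]$, $\dir(X)=\xi$ and $\dir(X\rev)=\eta$. By Lemma~\ref{frame}, $D_0$ is discrete and $\gap^\circ$ is independent over it.

\begin{theorem}\label{thering}
There are a countable discrete algebra $D\supseteq D_0$ and a discretely ordered subring $R\subseteq D$, containing the entries of $X$, with the following properties.
\begin{enumerate}[i.]
\item $D$ is a unique factorisation domain over which $\gap^\circ$ is independent. For each number field $k$, the ring $D\otimes k$ is a domain with unit group $k^\times$.
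\item The non-negative part of $R$ is a model of $\noi$ in which all powers of standard primes are standard.
\item Let $\pi$ be a string over $R$ that does not contain $\tb\tb$. Then every lattice in $[o,\pi o]$ that is free over $D$ lies in $g\gap$ for some $g\in\GLt(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We build a chain $D_0\subseteq D_1\subseteq\cdots$ by Lemmas~\ref{intpart} and~\ref{frame}, with $\mathcal P=\gap^\circ$. At each step, $K_0$ is a countable field containing all data at hand.

Each $D_i$ is a finite tensor product of copies of $\Q[Z]$ and $\Q[\SL]$. It is factorial by Nagata's criterion: the upper left entry of a new matrix is prime, and inverting it gives a localised polynomial ring. The map $(u,v,w)\mapsto\ta^u\tb^v\ta^w$ embeds $\Q[\SL]$ in a polynomial ring. It follows that primes remain prime along the chain, and that $D_i\otimes k$ is a domain with unit group $k^\times$. So the union $D$ will satisfy (i).

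Along with the chain, we choose compatible embeddings $\rho_p:D_i\to\Q_p$ for all primes $p$. A new element $z$ is sent to an element of $\Z_p$ that is transcendental over the previous image. A new matrix, including $X$, is sent to a matrix in $\SL(\Z_p)$ with three entries algebraically independent over the previous image. Put
\[R_i:=\{a\in D_i\mid\rho_p(a)\in\Z_p\text{ for all }p\},\qquad R:=\bigcup_iR_i.\]
Since $R\cap\fin=R\cap\Q=\Z$, the ring $R$ is discretely ordered. By the usual bookkeeping, we treat each of the following tasks at some stage $i$ after it has appeared.

\emph{An element $y\in K$ algebraic over $D_i$.} If $y\notin D_i+\fin$, we apply Lemma~\ref{intpart}.

\emph{A string $\pi$ over $R_i$.} We act only if some $L\in[o,\pi o]$ is free over $D_i$ and lies in no $g\gap$ with $g\in\GLt(D_i)$. By Lemma~\ref{goursat}, $\gap^\circ\cup\{L\}$ is then independent. Write $\pi=G'\Delta_{t'}H$ and $L=G'\Delta_so$. The endpoints of the segment are not free, so $1<\nm s<\nm{t'}$. We apply Lemma~\ref{frame} to $Q:=G'\Delta_sE'$, choosing the generic matrix $E'$ with
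\[e'_{11},e'_{12}>0\quad\text{and}\quad 0<2e'_{22}<-e'_{21}.\]
Both $Q$ and $\beta:=Q^{-1}\pi$ are non-standard members of $\SL(R_{i+1})$. By {\sf t}3, the rows of $Q$ have slope infinitely close to $e'_{11}/e'_{12}>0$. The columns of $\beta$ have slope infinitely close to $-e'_{22}/e'_{21}\in(0,1/2)$. So each row of $Q$ and each column of $\beta$ has two non-zero entries of the same sign. Since $Q\beta=\pi$ is non-negative, all these signs agree. After a simultaneous change of sign, $Q$ and $\beta$ are strings, and $\beta$ begins with $\tb\tb$. Thus $\pi$ contains $\tb\tb$. This secures (iii).

We verify (ii). Every element of $D$ is $a/N$ for some $a\in R$ and some standard $N\geq1$. By the Chinese Remainder Theorem, $(a-j)/N\in R$ for some $j\in\Z$. So $D\subseteq R+\fin$. By the first kind of task, the real closure of $R$ is contained in $R+\fin$. Shepherdson's theorem now gives $\iop$. The ring $R$ is integrally closed, because $D$ and the $\Z_p$ are. Finally, let $a\in R$ be positive and non-standard. Since $\rho_p(a)\neq0$, we have $a=p^ka'$, with $k$ standard and $a'\in R$ not divisible by $p$. As $a'>1$, the number $a$ is not a power of $p$.
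\end{proof}

\subsection{The Strings of the Ring}\label{classify}
From now on, strings are over $R$ and freeness is over $D$. We first show that the gap has remained empty.

\begin{lemma}\label{empty}
If $X=\alpha\beta$ with $\alpha,\beta$ strings, then $\alpha$ or $\beta$ is standard.
\end{lemma}

\begin{proof}
Choose $\mu>0$ in $K$ such that the columns of $Q:=\alpha\Delta_\mu$ have equal norm. Both $Q$ and $Q^{-1}X=\Delta_\mu^{-1}\beta$ are non-negative, so there is no cancellation in their product. Hence $\nm X=\nm Q\,\nm{Q^{-1}X}$, and $Qo\in\gap$. The lattice $Qo$ contains a column of $\alpha$, so it is not free. Thus it is $o$ or $Xo$.

In the first case, a column of $\alpha$ is standard. If $\alpha$ were non-standard, its direction would be in $\Q\cup\{\infty\}$ by {\sf t}3. But it would have the same standard prefixes as $X$, and hence direction $\xi$. So $\alpha$ is standard.

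In the second case, $\Delta_\mu^{-1}\beta$ is finite, so a row of $\beta$ is standard. We apply the same reasoning to the prefix $\beta\rev$ of $X\rev$.
\end{proof}

Call a string \emph{tame} if it contains neither $\tb\tb$ nor $\ta^n$ with non-standard $n$. By {\sf s}3, the standard prefixes of a non-standard tame string do not form an eventually constant word. So its direction is a positive irrational whose expansion avoids $\tb\tb$.

\begin{theorem}\label{structure}
Every tame string is a product of finitely many factors of $X$ and of $X\rev$.
\end{theorem}

Here `finitely many' is meant in the external sense.

\begin{proof}
A \emph{piece} is a set of lattices of one of two kinds:
\begin{itemize}
\item $g\gap$, where $g\in\GLt(D)$;
\item the set $Z_F$ of lattices on which $F$ is bounded, where $F$ is an irreducible binary form over $D$ of positive degree.
\end{itemize}
There are countably many pieces, and $\SL(R)$ permutes them. By unique factorisation, every non-free lattice is in some $Z_F$.

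Let $\beta=G'\Delta_{t'}H$ be tame. Writing $F(G'(x,y))=\sum_jc_jx^{n-j}y^j$, we have
\begin{equation}\label{bound}
G'\Delta_so\in Z_F\quad\text{iff}\quad\nm{c_j}\,\nm s^{n-2j}\leq1\text{ for all }j.
\end{equation}
So each piece meets $[o,\beta o]$ in a subsegment, if at all. By Theorem~\ref{thering}(iii) and Lemma~\ref{compact}, finitely many pieces cover $[o,\beta o]$. We use induction on their number.

A standard string is a product of letters, which are factors of $X$. So let $\beta$ be non-standard, and put $\zeta:=\dir(\beta)$. Some piece $Z$ of the cover meets $[o,\beta o]$ in a segment $[o,L]$ with $L\neq o$. If $L\neq\beta o$, then another piece $Z'$ of the cover contains $L$ and points of the segment beyond $L$.

\emph{Step 1: $Z$ is not of the form $Z_F$.} Suppose it is. Since $F$ is bounded on $o$, it has rational coefficients, and it is irreducible over $\Q$. Let $L=G'\Delta_so$. By \eqref{bound}, the $c_j$ with $j<n/2$ are infinitesimal. So $\zeta$ is a root of $F$ of multiplicity at least $n/2$. The roots of $F$ are simple and $\zeta$ is irrational, so $n=2$.

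Let $\bar\zeta$ be the conjugate of $\zeta$, and put $u:=(\zeta,1)$ and $\bar u:=(\bar\zeta,1)$. Then $F$ is a rational multiple of $\det(u,x)\det(\bar u,x)$. The second factor has norm $\nm s$ on $L$, so the first has norm at most $\nm s^{-1}$. This means that $su$ and $s^{-1}\bar u$ belong to $L$.

Some form $F'$ over $D$ of positive degree, not divisible by $F$, is bounded on $L$. If $L=\beta o$, we take a linear form. If $Z'=Z_{F'}$, we take $F'$. If $Z'=g\gap$, then the non-free lattice $L$ is $go$ or $gXo$, and again a linear form will do.

Now $F'(su)$ and $F'(s^{-1}\bar u)$ are finite. So $F'(u)$ is infinitesimal, and the product $F'(u)F'(\bar u)$ is finite. This product is in $D$, and hence rational. By Theorem~\ref{thering}(i), we have $D[\zeta]\cong D\otimes\Q(\zeta)$, and $F'(u)$ and $F'(\bar u)$ are conjugate in this ring. They are non-zero, since $F$ does not divide $F'$. Thus $F'(u)$ is a unit, so it lies in $\Q(\zeta)^\times$. But a non-zero real is not infinitesimal.

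\emph{Step 2: $Z=[o,L]$.} We now know that $Z=g\gap$. Since $o$ is not free, it is an endpoint of $Z$. Suppose $L$ is an interior point of $Z$. Then $L$ is free. So $L\neq\beta o$, and $Z'=g'\gap$ with $L\in g'\gap^\circ$. The conjugate lattices $g^{-1}L$ and $g'^{-1}L$ are both in $\gap^\circ$, so they coincide by independence. Thus $g'g^{-1}$ fixes $L$, and the form $\det(g'g^{-1}x,x)$ is bounded on $L$. This form must vanish, so $g'g^{-1}$ is a rational scalar. Then $Z'=Z$, a contradiction.

Consequently, $L=hYo$, where $ho=o$ and $Y\in\{X,X\rev\}$. Indeed, if $go=o$, we take $h:=g$ and $Y:=X$. If $gXo=o$, we take $h:=gXJ$ and $Y:=X\rev$. The entries of $h$ are finite and in $D$, so $h\in\GLt(\Q)$. We have $\zeta=h\,\dir(Y)$. By rigidity and tameness, $h\in\Q^\times\SL(\Z)$. Rational scalars act trivially on the tree, so we may assume $h\in\SL(\Z)$.

\emph{Step 3: splitting off a factor.} Put $\delta:=(hY)^{-1}\beta\in\SL(R)$. Write $Y=wY'v$, where $w$ and $v$ are long standard strings and $Y'$ is a string. Then
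\[\beta=(hw)\,Y'\,(v\delta).\]
The columns of $w$ are non-negative and have slopes close to $\dir(Y)$, which $h$ sends to $\zeta>0$. So, replacing $h$ by $-h$ if necessary, we may assume that $hw$ is a standard string.

We claim that $v\delta$ is a string if $v$ is long enough. As $v$ grows, both its rows converge in direction to a positive real row vector $\ell$, the direction of the rows of $Y$. The kernel of $\ell$ has the irrational slope $\dir(Y^{-1})$. If $\delta$ is standard, its columns are not in this kernel. If $\delta$ is non-standard, then $L$ is an interior point of $[o,\beta o]$. So $\dir(\delta)\neq\dir(Y^{-1})$ by {\sf t}2, and by {\sf t}3 the columns of $\delta$ make a non-infinitesimal angle with the kernel. In both cases, for long $v$, each column of $v\delta$ has two non-zero entries of the same sign. This sign is positive, since $hwY'$ and $\beta$ are strings. This proves the claim.

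The string $v\delta$ is tame, being a suffix of $\beta$. Since $hwY'o=L$, the matrix $hwY'$ maps $[o,v\delta o]$ onto $[L,\beta o]$. Either this segment is a point and $v\delta$ is standard, or it is covered by the pieces other than $Z$. In the latter case the induction hypothesis applies to $v\delta$.
\end{proof}

\subsection{The Theorems of the Model}\label{theorems}

\begin{theorem}\label{prescribed}
For every deductively closed set of sentences $\Gamma\supseteq V$, there is a countable model $M$ of $\noi$ such that, for all sentences $A$,
\[M\models\Box A\quad\text{iff}\quad A\in\Gamma.\]
\end{theorem}

\begin{proof}
Let $M$ be the non-negative part of $R$. We first determine the occurrences $X=\alpha[y]\beta$. If $\alpha$ is standard, then so is $y$, since $\xi$ is irrational. In this case $\alpha[y]=[m_1]\cdots[m_k]$ for some $k$. If $\alpha$ is non-standard, then $[y]\beta$ is standard by Lemma~\ref{empty}, and it equals $[n_k]\cdots[n_1]$ for some $k$. So the lines of $X$ are, in order,
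\[m_1,\ m_2,\ m_3,\ \dots\qquad\dots,\ n_3,\ n_2,\ n_1.\]
Each $m_k$ is justified. Each $n_k$ is a formula $B$ such that both $B$ and $B\to B$ occur among the $n_i$ with $i>k$. So it is justified by modus ponens. Thus $X$ is a proof, all its lines are in $\Gamma^+$, and every $A\in\Gamma$ is the last line of an initial part of it.

Conversely, let $\pi$ be any proof in $M$. By {\sf c}2 and Theorem~\ref{thering}(ii), its lines are standard. By {\sf c}1, its justifications are therefore genuine, and all its lines are formulas. It follows that $\pi$ is tame. A factor $\tb\tb$ would give the line $0$. A factor $\ta^n$ extends, by {\sf s}3 and its reversal, to an occurrence of a number at least $n$, so $n$ is standard.

By Theorem~\ref{structure}, we have $\pi=\sigma_1\cdots\sigma_j$, where each $\sigma_i$ is a factor of $X$ or $X\rev$. Every occurrence of a number $y$, except for a last occurrence in $\pi$, determines a block $\tb\ta^y\tb$. Each boundary between the $\sigma_i$ cuts at most one such block. A block that is not cut is a factor of $X$ or $X\rev$. It equals its own reversal, so it is a factor of $X$, and hence $y\in\Gamma^+$.

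Thus, only finitely many occurrences in $\pi$ carry a formula outside $\Gamma^+$. If there is one, there is a first. That formula is not an axiom, so it follows by a rule from earlier lines, which are in $\Gamma^+$. This is a contradiction.
\end{proof}

Taking $V$ empty and $\Gamma$ inconsistent, we extend the Bezboruah--Shepherdson phenomenon to open induction.

\begin{corollary}
For Markov coding, $\noi$ does not prove the consistency of pure logic.
\end{corollary}

\section{Completeness}\label{completeness}

We treat Kripke completeness in Subsection~\ref{kripke} and arithmetical completeness in Subsection~\ref{arith}.

\subsection{Kripke Completeness}\label{kripke}
Let $\mathcal L$ be a language in the sense of \cite[Subsection~4.1]{chl}. This is a set of cyclic formulas that contains the variables and is closed under bisimilarity, subformulas, substitution and the connectives. The logic $\mathsf{HL}(\mathcal L)$ is given, within $\mathcal L$, by the axioms and rules of $\mathsf K$, the equivalence of bisimilar formulas, and L\"ob's Rule. The full language gives $\chl$, and the acyclic formulas give $\mathsf K$. Adding the transitive closure modality $\Box^\bullet$ to the acyclic language gives $\mathsf{WfL}$.

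In a \emph{tree model}, the worlds form a finite tree and each world sees exactly its children. A direct completeness proof on the cyclic syntax was asked for in \cite[Subsection~3.3]{chl}. The elimination of types, familiar from dynamic logic \cite{pratt}, provides one.

\begin{theorem}\label{krip}
If $\phi\in\mathcal L$ is true at the root of every tree model, then $\mathsf{HL}(\mathcal L)\vdash\phi$.
\end{theorem}

\begin{proof}
A \emph{type} is a map $\tau$ from the vertices of $\phi$ to $\{0,1\}$ that respects the non-modal connectives and agrees on occurrences of the same variable. Let $\hat\tau$ be the conjunction of the subformulas $\sub\phi a$ with $\tau(a)=1$ and the negations of the others. By the bisimilarity axioms and propositional logic, the disjunction of all $\hat\tau$ is provable. Call $\tau$ \emph{realised} if $\hat\tau$ holds at the root of a tree model. Let $\chi$ be the disjunction of the $\hat\tau$ with $\tau$ realised.

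Suppose $\tau$ is not realised. Let $\psi$ be the conjunction of the $\sub\phi{S_0b}$, for the $\Box$-occurrences $b$ with $\tau(b)=1$. We claim that there is a $\Box$-occurrence $a$, with $\tau(a)=0$, such that no root satisfies $\psi\wedge\neg\,\sub\phi{S_0a}$. Otherwise, choose a witnessing tree for each such $a$. Attach these trees to a new root, whose variables are evaluated according to $\tau$. The new root agrees with $\tau$ on the $\Box$-occurrences. By guard induction, it realises $\tau$, a contradiction.

For this $a$, propositional logic gives $\vdash\chi\wedge\psi\to\sub\phi{S_0a}$. By $\mathsf K$-reasoning, we obtain $\vdash\Box\chi\to\neg\hat\tau$. This holds for all unrealised $\tau$, so $\vdash\Box\chi\to\chi$. L\"ob's Rule yields $\vdash\chi$. Every realised type assigns $1$ to the root of $\phi$, and hence $\vdash\phi$.
\end{proof}

\subsection{Arithmetical Completeness}\label{arith}

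\begin{theorem}\label{main}
Let $U$ be a decidably axiomatised theory with $\pam\subseteq U\subseteq\noi$, and let $\Box$ be its provability predicate as in Subsection~\ref{pred}. For every language $\mathcal L$ and every $\phi\in\mathcal L$,
\[\mathsf{HL}(\mathcal L)\vdash\phi\quad\text{iff}\quad U\vdash\phi^f\text{ for all }f.\]
In particular, the provability logic of $U$ is $\chl$ in the cyclic language, $\mathsf{WfL}$ in the language of $\Box$ and $\Box^\bullet$, and $\mathsf K$ in the ordinary modal language.
\end{theorem}

\begin{proof}
Soundness follows from Theorem~\ref{sound}. Suppose $\mathsf{HL}(\mathcal L)\nvdash\phi$. By Theorem~\ref{krip}, $\phi$ fails at the root of a tree model. We assign a model $M_w$ of $U$ to each world $w$.

The theory $U+\Box\bot$ is consistent by Theorem~\ref{prescribed}. By Rosser's theorem, it has infinitely many completions. So we can assign to the leaves $\ell$ pairwise incompatible sentences $C_\ell$, each implying $\Box\bot$ and consistent with $U$. Let $M_\ell\models U+C_\ell$. By Theorem~\ref{sound}, this model satisfies every $\Box A$.

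If $w$ is not a leaf, let $\Gamma_w$ be the set of sentences that are true in $M_v$ for all children $v$ of $w$. This is a deductively closed extension of $U$. Let $M_w$ be the model that Theorem~\ref{prescribed} provides for it. For all worlds $w$ and sentences $A$, we now have:
\begin{equation}\label{mirror}
M_w\models\Box A\quad\text{iff}\quad M_v\models A\text{ for all children }v\text{ of }w.
\end{equation}

In particular, $\Box\bot$ holds only at the leaves. So $C_\ell$ holds in $M_\ell$ and in no other $M_v$. Given an inner world $w$, choose a leaf $\ell$ that is reached from $w$, say in $d$ steps, and put $C_w:=\Diamond^dC_\ell$. By \eqref{mirror}, this sentence holds in $M_v$ iff $\ell$ is reached from $v$ in exactly $d$ steps, that is, iff $v=w$. We define
\[f(p):=\bigvee_{w\Vdash p}C_w.\]

For each vertex $a$ of $\phi$, we have $M_w\models(\sub\phi a)^f$ iff $w\Vdash\sub\phi a$. This follows by induction from the leaves towards the root, with a guard induction at each world. The $\Box$-occurrences are handled by \eqref{mirror}, and the variables by the choice of $f$. Hence $\phi^f$ fails in the model assigned to the root.
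\end{proof}

We end with some concrete consequences. Let $\mathsf{con}:=\neg\Box\bot$. In \cite[Section~2]{bs26}, it was left undecided whether $\pam$ proves its G\"odel sentence equivalent to its consistency statement.

\begin{corollary}
Let $U$ be as in Theorem~\ref{main}.
\begin{enumerate}[i.]
\item The third L\"ob condition fails: $U\nvdash\Box\,\mathsf{con}\to\Box\Box\,\mathsf{con}$.
\item The formalised Second Incompleteness Theorem fails: $U\nvdash\mathsf{con}\to\neg\Box\,\mathsf{con}$.
\item The G\"odel sentence of $U$ is unique modulo $U$-provable equivalence, but it is not $U$-provably equivalent to any sentence built from $\bot$ by the connectives and $\Box$.
\end{enumerate}
\end{corollary}

\begin{proof}
The formulas in (i) and (ii) fail at the root of a chain of three worlds. Uniqueness in (iii) follows from soundness. At the root of a chain of $k+1$ worlds, the fixed point of $\neg\Box p$ holds iff $k$ is odd. An acyclic formula without variables has the same value there for all large $k$. In each case, Theorem~\ref{main} applies.
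\end{proof}

\begin{question}
Can the congruence condition in {\sf c}4 be dropped? We used it only in Lemma~\ref{twist}, to control the copies of the gap that arise from division by standard numbers.
\end{question}

\begin{question}
Does Theorem~\ref{main} extend to $\pam$ plus any finite set of true universal sentences? What is the provability logic of bounded existential induction?
\end{question}

\end{document}
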